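\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\SExt}{\mathcal{E}xt}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vir}{\operatorname{vir}}

\begin{document}

\title{\Large\textbf{Euler classes and the virtual class of $\Quot^{l}_{S}(\ce)$}}
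\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stark showed that on a surface with a smooth canonical curve $C$, the virtual class of the scheme of length $l$ quotients of a locally free sheaf $\ce$ is represented, up to the sign $(-1)^{l}$, by the quotients of $\ce\vert_{C}$. We give a short proof in which the Euler class of a vector bundle replaces the localized Gysin map of Kiem and Li. It needs no blow up of the zero scheme of the cosection and no torus action. The same argument extends the formula to singular and nonreduced canonical curves.
\end{abstract}

\section{Introduction}

Fix a smooth connected projective surface $S$ over $\mathbf{C}$, a locally free sheaf $\ce$ of rank $r\geqslant 1$ on $S$, and an integer $l\geqslant 1$. The quotients of $\ce$ of length $l$ are parametrized by a projective scheme $\Quot^{l}_{S}(\ce)$. It is singular in general, but its deformation theory provides a virtual class of dimension $lr$. For a curve $C\subset S$, the quotients which factor through $\ce\vert_{C}$ form a closed subscheme
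$$\iota:\Quot^{l}_{C}(\ce\vert_{C})\rightarrow\Quot^{l}_{S}(\ce).$$
The purpose of this note is to give a simpler proof of the main theorem of Stark's paper \cite[Theorems 1.1 and 3.1]{Stark}.

\begin{theorem}[Stark; Theorem \ref{main} below]\label{intro}
If the zero scheme of a $2$-form on $S$ is a smooth curve $C$, then
$$[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\iota_{\ast}[\Quot^{l}_{C}(\ce\vert_{C})]\quad\text{in}\quad A_{lr}(\Quot^{l}_{S}(\ce)).$$
\end{theorem}

Oprea and Pandharipande \cite{OP} discovered this formula for trivial $\ce$ and proved it by virtual torus localization \cite{GP}. They also noted that the $2$-form gives a cosection $\sigma$ of the obstruction sheaf. Stark's proof for general $\ce$ applies the theory of Kiem and Li \cite{KL} to $\sigma$. It thus depends on their localized Gysin map, which is built by blowing up the zero scheme of $\sigma$. Stark evaluates this map by a Segre class calculation on the exceptional divisor. To reach the situation of that calculation, he uses an induction over flag Quot schemes and a smoothness criterion from \cite{Stark2}.

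Our proof rests on one observation. By a standard formula, a virtual class is the pushforward of the Euler class of a vector bundle $\xi$ on the projective closure of the obstruction cone. \emph{A cosection induces an ordinary section of $\xi^{\vee}$ on this closure.} The identity
$$e(\xi)=(-1)^{\operatorname{rk}\xi}e(\xi^{\vee})$$
then moves the virtual class onto the zeros of $\sigma$, and it also produces the sign (Proposition \ref{euler}). This removes both the construction of the localized Gysin map and its evaluation. Besides the zero scheme of $\sigma$, all we need to know about the Quot schemes concerns quotients supported at $l$ distinct points. The proof assumes only the definition of the virtual class, relative Serre duality, and results from Fulton's book \cite{Fulton}.

Three ingredients come from the earlier work. The cosection is that of \cite{OP,Stark}. The idea of determining the class at the generic points of its zero scheme is Stark's. Lemma \ref{cone}, that a cosection vanishes on the reduced cone, is due to Kiem and Li, and we include its short proof. Other descriptions of cosection localization are known, through localized Chern characters \cite{KO}, through virtual Lagrangian cycles \cite{KP}, and for cosections of a special form through a compactification \cite{CL}. We are not aware of an earlier use of the section of $\xi^{\vee}$.

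Theorem \ref{main} also contains the two finer assertions of \cite[Theorem 3.1]{Stark}, which identify the zero scheme of $\sigma$ and the Kiem--Li class. We do not revisit the applications to tautological integrals given in \cite{Stark}. Since Euler classes do not require a section to be transversal, a theorem of Ellingsrud and Lehn \cite{EL} lets us drop the smoothness of $C$. For a scheme $Z$ of dimension at most $v$, write $[Z]_{v}$ for the sum of its $v$-dimensional components, counted with their multiplicities.

\begin{theorem}[Theorem \ref{singular}]
If $C$ is the zero scheme of any nonzero $2$-form on $S$, then
$$[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\iota_{\ast}[\Quot^{l}_{C}(\ce\vert_{C})]_{lr}.$$
\end{theorem}

\section{Cosections and Euler classes}

\subsection{Euler classes}

Schemes are of finite type over $\mathbf{C}$, Chow groups have integer coefficients, and $e$ denotes the top Chern class. We recall two facts from \cite{Fulton}.

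First, let $F$ be a vector bundle on a scheme $X$. It is open in the bundle of lines $p:\bp(F\oplus\co)\rightarrow X$, which carries the quotient bundle
$$\xi_{F}=p^{\ast}(F\oplus\co)/\co(-1).$$
If $b$ is a cycle on $F$ with closure $\bar{b}$, then its intersection with the zero section is \cite[Proposition 3.3]{Fulton}
\begin{equation}\label{eq:gysin}
0^{!}_{F}\,b=p_{\ast}\bigl(e(\xi_{F})\cap\bar{b}\bigr).
\end{equation}

Second, let $s$ be a section of a vector bundle $G$ of rank $n$ on a scheme $P$. Refined intersection with the zero section defines the localized Euler class
$$e(G,s)\cap-:A_{k}(P)\rightarrow A_{k-n}(Z(s)).$$
It commutes with restriction to open subschemes, and its pushforward to $P$ is $e(G)\cap-$ \cite[\S6.2, \S14.1]{Fulton}. Suppose that $P$ is smooth of pure dimension, that $s$ lies in a subbundle $G'\subset G$, and that $Z(s)$ has codimension at least $\operatorname{rk}G'$. Then $s$ is a regular section of $G'$, and the excess intersection formula \cite[Theorem 6.3]{Fulton} reads
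\begin{equation}\label{eq:excess}
e(G,s)\cap[P]=e(G/G')\cap[Z(s)].
\end{equation}

\subsection{Obstruction cone}

Let $E\rightarrow L_{X}$ be a perfect obstruction theory of virtual dimension $v$ on a projective scheme $X$. Represent $E^{\vee}$ by a complex of vector bundles $F_{0}\rightarrow F$ in degrees $0$ and $1$, and put $n=\operatorname{rk}F$. The cokernel of this complex is the obstruction sheaf $\Ob$. By definition \cite{BF,GP},
$$[X]^{\vir}=0^{!}_{F}[W],$$
where $W\subset F$ is a closed cone of pure dimension $v+n$ with the following local description. Replace $X$ by an affine open subscheme, and embed it in a smooth affine scheme $M$ with ideal $I$. The obstruction theory then gives a map of complexes
\begin{equation}\label{eq:complexes}
[F^{\vee}\rightarrow F_{0}^{\vee}]\rightarrow[I/I^{2}\xrightarrow{d}\Omega_{M}\vert_{X}].
\end{equation}
This induces a morphism $C_{X/M}\times_{X}F_{0}\rightarrow F$, where $C_{X/M}$ is the normal cone. Its image is $W$, over which it is a torsor under $T_{M}\vert_{X}$. Where $X$ is smooth we can take $M=X$, so there $W=F_{0}/T_{X}$ is a subbundle of $F$ with quotient $\Ob$.

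A cosection is a map $\sigma:\Ob\rightarrow\co_{X}$, and its zero scheme $Z(\sigma)$ is defined by the ideal $\sigma(\Ob)$. Through $F\rightarrow\Ob$ we also regard $\sigma$ as a fibrewise linear function on $F$. The next lemma, and the idea of proving it by orders of vanishing along a curve, are from \cite[\S4]{KL}.

\begin{lemma}[Kiem--Li]\label{cone}
A cosection $\sigma$ vanishes at every point of $W$.
\end{lemma}

\begin{proof}
We work locally, with $M=\Spec A$ and $A=\mathbf{C}[x_{1},\ldots,x_{N}]$. As a section of $F^{\vee}$, the cosection maps to zero in $F_{0}^{\vee}$. Its image under \eqref{eq:complexes} is therefore the class of some $f\in I$ with $\partial f/\partial x_{i}\in I$ for all $i$. Since $\sigma$ vanishes on the image of $F_{0}$, we must show that the function on $C_{X/M}$ defined by this class vanishes at each closed point $y$.

The normal cone is the divisor $t=0$ in the variety $\Spec A[t,I/t]$, and the function in question is the restriction of $f/t$. Choose a smooth pointed curve mapping to this variety, with the marked point going to $y$, on which $t$ vanishes to a finite order $k\geqslant1$. Every $g\in I$ equals $t\cdot(g/t)$, so it has order at least $k$ on the curve. This applies to $f$ and to all $\partial f/\partial x_{i}$. By the chain rule, the derivative of $f$ along the curve has order at least $k$. As $f$ vanishes at the marked point and the characteristic is zero, $f$ has order at least $k+1$. Hence $f/t$ vanishes at $y$.
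\end{proof}

\subsection{Computation of the virtual class}

\begin{proposition}\label{euler}
Let $X$ be as above, and let $\sigma$ be a cosection with zero scheme $\iota:Z\rightarrow X$. Suppose that $X$ has a smooth open subscheme $U$ of pure dimension $v+c$, and that
$$\dim Z\leqslant v,\qquad\dim(Z\setminus U)<v.$$
Then $[X]^{\vir}=(-1)^{c}\iota_{\ast}[Z]_{v}$.
\end{proposition}

\begin{proof}
Let $P\subset\bp(F\oplus\co)$ be the closure of $W$, with its reduced structure and its projection $p:P\rightarrow X$. Put $\xi=\xi_{F}\vert_{P}$, and let $\beta\in A_{v+n}(P)$ be the closure of the cycle $[W]$, multiplicities included.

At a point $w\in W$ the line $\co(-1)$ is spanned by $(w,1)$, and $\sigma(w)=0$ by Lemma \ref{cone}. These points are dense in the reduced scheme $P$, so
$$(\sigma,0):p^{\ast}(F\oplus\co)\rightarrow\co_{P}$$
vanishes on $\co(-1)$. It thus defines a section $s$ of $\xi^{\vee}$, with zero scheme $p^{-1}(Z)$. Set
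$$\alpha=(-1)^{n}p_{\ast}\bigl(e(\xi^{\vee},s)\cap\beta\bigr)\in A_{v}(Z).$$
By \eqref{eq:gysin},
$$\iota_{\ast}\alpha=(-1)^{n}p_{\ast}\bigl(e(\xi^{\vee})\cap\beta\bigr)=p_{\ast}\bigl(e(\xi)\cap\beta\bigr)=[X]^{\vir}.$$

It remains to see that $\alpha=(-1)^{c}[Z]_{v}$. The restriction $A_{v}(Z)\rightarrow A_{v}(Z\cap U)$ is injective because $\dim(Z\setminus U)<v$, so we may restrict everything to $U$. Now $W$ is a subbundle of $F$ of rank $n-c$ with quotient $\Ob$. Hence $P=\bp(W\oplus\co)$ is smooth, $\beta=[P]$, and there is an exact sequence of vector bundles
$$0\rightarrow p^{\ast}\Ob^{\vee}\rightarrow\xi^{\vee}\rightarrow\xi_{W}^{\vee}\rightarrow0.$$
The section $s=p^{\ast}\sigma$ lies in the subbundle $p^{\ast}\Ob^{\vee}$ of rank $c$, and its zero scheme $p^{-1}(Z)$ has codimension at least $c$. So \eqref{eq:excess} gives
$$\alpha=(-1)^{n}p_{\ast}\bigl(e(\xi_{W}^{\vee})\cap[p^{-1}(Z)]\bigr)=(-1)^{c}p_{\ast}\bigl(e(\xi_{W})\cap[p^{-1}(Z)]\bigr)=(-1)^{c}[Z].$$
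The last equality is \eqref{eq:gysin} for the fundamental cycle of the bundle $W\vert_{Z}$.
\end{proof}

\section{The Quot scheme}

From now on $X=\Quot^{l}_{S}(\ce)$, and $Z=\Quot^{l}_{C}(\ce\vert_{C})$ for the curve $C$ under consideration.

\subsection{Obstruction sheaf}

Write $0\rightarrow\cs\rightarrow\ce\boxtimes\co_{X}\rightarrow\cq\rightarrow0$ for the universal sequence and $\pi:S\times X\rightarrow X$ for the projection. The virtual class of $X$ is defined by the standard perfect obstruction theory, which has $E^{\vee}=R\SHom_{\pi}(\cs,\cq)$ and $v=lr$ \cite{OP}. The support of $\cq$ is finite over $X$, so $\SExt^{i}_{\pi}(\ce\boxtimes\co_{X},\cq)=0$ for $i>0$. Therefore
$$\Ob=\SExt^{1}_{\pi}(\cs,\cq)\simeq\SExt^{2}_{\pi}(\cq,\cq)$$
is the top cohomology sheaf of $R\SHom_{\pi}(\cq,\cq)$. For a coherent sheaf $\cn$ on $X$ we obtain isomorphisms, natural in $\cn$,
\begin{equation}\label{eq:duality}
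\begin{aligned}
\Hom(\Ob,\cn)&\simeq\Hom\bigl(R\pi_{\ast}R\SHom(\cq,\cq)[2],\cn\bigr)\\
&\simeq\Hom\bigl(R\SHom(\cq,\cq),\Omega^{2}_{S}\boxtimes\cn\bigr)\\
&\simeq\Hom\bigl(\cq,\cq\otimes(\Omega^{2}_{S}\boxtimes\cn)\bigr).
\end{aligned}
\end{equation}
The second is duality for the smooth projective morphism $\pi$ \cite[III.11]{Hartshorne}. The third holds because $\cq$ is flat over $X$, so that $\cq$ is perfect and the tensor product need not be derived.

Given a $2$-form $\omega$, take $\cn=\co_{X}$ and let $\sigma(\omega)$ be the cosection corresponding to $1\otimes\omega:\cq\rightarrow\cq\otimes\Omega^{2}_{S}$. In the middle line of \eqref{eq:duality} this is $\omega$ times the trace map. Thus $\sigma(\omega)$ is the cosection $\int_{S}\omega\cup\Tr$ of \cite{Stark}.

\subsection{Quotients supported at distinct points}

\begin{lemma}\label{distinct}
The quotients supported at $l$ distinct points form a smooth open subscheme $U\subset X$ of pure dimension $lr+l$. If $C\subset S$ is a smooth curve, then $Z\cap U$ is smooth of pure dimension $lr$ and dense in $Z$. If $C$ is also irreducible, so is $Z$.
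\end{lemma}

\begin{proof}
The scheme $\Quot^{1}_{S}(\ce)$ is a $\bp^{r-1}$-bundle over $S$. Let $Y\subset\Quot^{1}_{S}(\ce)^{l}$ be the open set of tuples with distinct supports. Direct sum defines a morphism $Y\rightarrow X$ with image $U$. It is \'etale, because a deformation of a quotient over a local Artinian ring splits uniquely according to the points of its support. The preimage of $Z$ is $Y\cap\Quot^{1}_{C}(\ce\vert_{C})^{l}$, which is smooth of pure dimension $lr$, and irreducible if $C$ is. So only the density remains to be proved.

Let $q$ be a closed point of $Z$. The semilocal ring of $C$ at the support of $\cq_{q}$ is a product of principal ideal domains. By the elementary divisor theorem, $\ce\vert_{C}$ has a frame on an open neighbourhood $C'\subset C$ of this support in which $q$ is the diagonal quotient
$$\co_{C'}^{\oplus r}\rightarrow\co_{D_{1}}\oplus\cdots\oplus\co_{D_{r}}.$$
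Here the $D_{i}$ are effective divisors, possibly zero, of total degree $l$. Letting their $l$ points move independently gives a morphism $(C')^{l}\rightarrow Z$. Its image contains $q$, and it sends the dense set of tuples of distinct points into $Z\cap U$.
\end{proof}

\subsection{Smooth canonical curves}

\begin{theorem}\label{main}
Let $C$ be the zero scheme of a nonzero $2$-form $\omega$ on $S$.
\begin{enumerate}
\item[(i)] The closed subschemes $Z(\sigma(\omega))$ and $\Quot^{l}_{C}(\ce\vert_{C})$ of $\Quot^{l}_{S}(\ce)$ are equal.
\item[(ii)] If $C$ is a smooth curve, then
$$[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\iota_{\ast}[\Quot^{l}_{C}(\ce\vert_{C})].$$
\item[(iii)] If $C$ is smooth and irreducible, then $(-1)^{l}[\Quot^{l}_{C}(\ce\vert_{C})]$ is the only class in $A_{lr}(\Quot^{l}_{C}(\ce\vert_{C}))$ whose pushforward is the virtual class. In particular it equals the Kiem--Li class $[\Quot^{l}_{S}(\ce)]^{\vir}_{\sigma(\omega)}$.
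\end{enumerate}
\end{theorem}

\begin{proof}
(i) A closed subscheme $T\subset X$ lies in $Z(\sigma(\omega))$ exactly when the composite $\Ob\rightarrow\co_{X}\rightarrow\co_{T}$ is zero. By \eqref{eq:duality} with $\cn=\co_{T}$, this means that multiplication by $\omega$ is zero on $\cq\vert_{S\times T}$. Equivalently, the ideal of $C$ annihilates $\cq\vert_{S\times T}$, which is the condition for $T$ to lie in $Z$.

(ii) By Lemma \ref{distinct}, $Z$ has pure dimension $lr$ and $\dim(Z\setminus U)<lr$. In view of (i), Proposition \ref{euler} applies with $v=lr$ and $c=l$.

(iii) By Lemma \ref{distinct}, $Z$ is irreducible and generically reduced, so every class in $A_{lr}(Z)$ is a multiple $m[Z]$. The class $\iota_{\ast}[Z]$ has positive degree with respect to an ample line bundle on $X$. By (ii), the equation $m\iota_{\ast}[Z]=[X]^{\vir}$ therefore forces $m=(-1)^{l}$. The same holds with rational coefficients. The Kiem--Li class is a class on $Z(\sigma(\omega))$ with pushforward $[X]^{\vir}$ \cite[Theorem 1.1]{KL}, which gives the last assertion.
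\end{proof}

\section{Application to singular canonical curves}

When $C$ is nonreduced, the quotients supported at distinct points need not be dense in $Z$. In place of Lemma \ref{distinct} we use the following result, which was not needed above.

\begin{theorem}[Ellingsrud--Lehn {\cite[Theorem 1]{EL}}]\label{fibres}
The scheme $X$ is irreducible of dimension $lr+l$. The fibre of the support morphism $X\rightarrow\operatorname{Sym}^{l}S$ over a cycle with $k$ distinct points is irreducible of dimension $lr-k$.
\end{theorem}

\begin{theorem}\label{singular}
Let $C$ be the zero scheme of a nonzero $2$-form on $S$. Then $\Quot^{l}_{C}(\ce\vert_{C})$ has dimension at most $lr$, and
$$[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\iota_{\ast}[\Quot^{l}_{C}(\ce\vert_{C})]_{lr}.$$
\end{theorem}

\begin{proof}
This time let $U$ be the whole smooth locus of $X$. Taking for $\cn$ in \eqref{eq:duality} the residue field of a closed point $q$, we find
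$$\dim T_{q}X=lr+\dim\Ob\vert_{q}=lr+\dim\End(\cq_{q}).$$
So $q$ lies in $U$ whenever $\cq_{q}\simeq\co_{\Gamma}$ for a subscheme $\Gamma\subset S$ of length $l$ (compare \cite{Stark2}). Every effective cycle of degree $l$ comes from some $\Gamma$, and $\ce$ surjects onto $\co_{\Gamma}$ because $\ce\vert_{\Gamma}$ is free. Hence $U$ meets every fibre of the support morphism.

By Theorem \ref{fibres}, the fibre over a cycle with $k$ distinct points has dimension $lr-k$, and its part outside $U$ has smaller dimension. The scheme $Z$ lies over the cycles supported on $C$, and those with $k$ distinct points form a set of dimension at most $k$. It follows that $\dim Z\leqslant lr$ and $\dim(Z\setminus U)<lr$. We conclude by Theorem \ref{main}(i) and Proposition \ref{euler}.
\end{proof}

\end{document}
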